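\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite, url}

\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\Hsp}{{\mathrm{HSpin}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Invd}[1]{\mathrm{Inv}^3(#1,\Q/\Z(2))_{\mathrm{dec}}}
\newcommand{\Invi}[1]{\mathrm{Inv}^3(#1,\Q/\Z(2))_{\mathrm{ind}}}
\newcommand{\Invn}[1]{\mathrm{Inv}^3(#1,\Q/\Z(2))_{\mathrm{norm}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Degree 3 Invariants of $\SL_n/\mu_m$ and $\Hsp_{4n}$]{A Short Computation of the Degree 3 Cohomological Invariants of $\SL_n/\mu_m$ and $\Hsp_{4n}$}
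\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
H. Bermudez and A. Ruozzi deduced from an exact sequence of A. Merkurjev the degree 3 cohomological invariants of the split groups $\SL_n/\mu_{p^r}$ and $\Hsp_{4n}$. Their computation depends on divisibility properties of Dynkin indices which had been established separately in types $A$ and $D$, by analyzing all orbits of the Weyl group. We show that these properties follow from one elementary lemma, applied to a single pair of vectors in each family. The result is a short proof of their theorems, over any field and for all quotients $\SL_n/\mu_m$, which quotes no Dynkin index and no computation for simply connected or adjoint groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field of any characteristic and $G$ a split almost simple group over $F$. A degree 3 \emph{cohomological invariant} of $G$ is a family of maps
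\[H^1(K,G)\to H^3(K,\Q/\Z(2)),\]
natural in the field extension $K/F$; for the coefficients, see \cite[Part 2, App.~A]{GMS}. The invariants that vanish on trivial torsors form the group $\Invn{G}$. This group was found by M. Rost for simply connected $G$ \cite{GMS}, by A. Merkurjev for adjoint $G$ \cite{Mer}, and by H. Bermudez and A. Ruozzi for $\SL_n/\mu_{p^r}$ and $\Hsp_{4n}$ \cite[Thms.~4.1 and 5.1]{BR}. The case of $\SL_n/\mu_m$ was reduced to that of prime powers in \cite{MNZ}.

Merkurjev's exact sequence turns the problem into one about the greatest common divisor $n_G$ of the Dynkin indices of the Weyl group orbits of characters. To bound $n_G$ from above one exhibits a few orbits. The difficulty is the lower bound, which is a statement about all orbits. In \cite{BR}, as in the earlier work of S. Garibaldi \cite{Gar}, it is imported from \cite[Part 2, \S\S11 and 15]{GMS}, where type $A$ is handled by estimating $p$-adic valuations of multinomial coefficients and type $D$ by a separate examination of the orbits. The proof in \cite{BR} also draws on Merkurjev's treatment of adjoint groups, both for the decomposable invariants and for the upper bound in type $D$.

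In this paper we reprove the two theorems of Bermudez and Ruozzi, obtaining both lower bounds from Lemma \ref{lem:key}. The lemma produces a divisor of $n_G$ from any point of the maximal torus whose stabilizer in the Weyl group fixes no nonzero vector. Its proof is a few lines long, and in applying it one never needs to know what the orbits are. Beyond Merkurjev's sequence we use only standard facts about root systems, cyclic algebras and Laurent series fields.

Several ingredients are not new. The calculation of $Q(G)$ is that of \cite{BR}, and the orbits used for the upper bound in type $A$ are those of \cite{Gar,BR}, up to a rescaling that accommodates every $m$. Restricting decomposable invariants to $\PGL_m$ follows \cite{BR,MNZ}, and testing them on a generic cyclic algebra is a standard device. We have not seen Lemma \ref{lem:key} elsewhere. Its closest relatives are \cite[Prop.~4.1(1)]{Gar}, which corresponds to the identity element of the torus, and \cite[Prop.~7.1]{LM}, which yields through reductive envelopes the divisibility that we get from central elements. Neither gives the factor $4$ required for $\Hsp_{4n}$. Our choice of a noncentral point in that case was suggested by the work of A. Borel, R. Friedman and J. Morgan \cite{BFM}; see Remark \ref{rmk:alcove}.

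\section{Decomposable Invariants}

From now on $G$ is one of two groups. The first is $\SL_n/\mu_m$ with $m\mid n$ and $n\geq2$. The second is $\Hsp_{4n}$ with $n\geq 2$, and for it we put $m=2$. With the roots and coroots of $\Spin_{4n}$ written as $\pm e_i\pm e_j$, this is the quotient of $\Spin_{4n}$ by the image of $\mu_2$ under the cocharacter $e_1+\cdots+e_{2n}$. (The other half-spin quotient is isomorphic to it.)

In both cases the universal cover $\tilde G\to G$ has kernel $\mu_m$, so there is a connecting map $\partial\colon H^1(K,G)\to H^2(K,\mu_m)\subset\Br(K)$ in flat cohomology. For $a\in F^\times$ let $\sigma(a)$ be the invariant $E\mapsto\partial(E)\cup(a)$. Because $G$ is split, Merkurjev's theorem \cite[Thm.~3.9 and the remarks after it]{Mer} says that the sequence
\begin{equation}\label{eq:mer}
F^\times/F^{\times m}\xrightarrow{\ \sigma\ }\Invn{G}\longrightarrow Q(G)/\Dec(G)\longrightarrow 0
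\end{equation}
is exact; see also \cite[\S2.2]{Baek}. The groups $Q(G)$ and $\Dec(G)$ are defined in the next section. The image of $\sigma$ is the group $\Invd{G}$ of \emph{decomposable} invariants, and the cokernel is the group $\Invi{G}$ of \emph{indecomposable} invariants.

We will use the following fact about residues: for every field $K$, the map
\begin{equation}\label{eq:res}
\Br(K)\to H^3\bigl(K((t)),\Q/\Z(2)\bigr),\qquad \beta\mapsto\beta\cup(t),
\end{equation}
is injective. See \cite[Part 2, App.~A]{GMS}, and \cite{Kato} for the $p$-primary part in characteristic $p$.

\begin{prop}\label{prop:dec}
The map $\sigma$ is injective. Hence $\Invd{G}\cong F^\times/F^{\times m}$.
\end{prop}

\begin{proof}
There is a homomorphism $\SL_m\to\tilde G$ that carries $\mu_m$ isomorphically onto the kernel of $\tilde G\to G$. For $\SL_n$, take the block diagonal embedding. For $\Spin_{4n}$, take the product of the homomorphisms from $\SL_2$ attached to the roots $e_{2i-1}+e_{2i}$, $1\leq i\leq n$. These commute because the roots are strongly orthogonal, and their product restricts to $e_1+\cdots+e_{2n}$ on the diagonal torus. From the induced map $\PGL_m\to G$ we see that the class of every central simple algebra of degree $m$, over any extension of $F$, is a value of $\partial$.

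Let $g$ permute the variables of $L=F(x_1,\dots,x_m)$ cyclically. Let $K$ be its fixed field, and let $\chi$ be the character of $\mathrm{Gal}(L/K)$ with $\chi(g)=1/m$. Suppose that $\sigma(a)=0$. Using the cyclic algebra $(\chi,t)$ over $K((t))$, we get $\chi\cup(t)\cup(a)=0$. By the injectivity of \eqref{eq:res}, $\chi\cup(a)=0$ in $\Br(K)$; that is, $a=N_{L/K}(f)$ for some $f\in L^\times$.

Factor $f$ into irreducible polynomials, taken up to scalars. Since the norm of $f$ is a constant, the exponents add up to zero along each orbit of $g$. Therefore $f=c\cdot g(h)/h$ with $c\in F^\times$ and $h\in L^\times$, and $a=c^m$.
\end{proof}

\section{Indecomposable Invariants}

Let $T$ be a split maximal torus of $G$ and $W$ the Weyl group. Give the real span $V$ of the roots the $W$-invariant inner product with $(\alpha,\alpha)=2$ for all roots $\alpha$, and use it to identify roots with coroots. The cocharacter lattice $T_*$ then lies between the root lattice $\Lambda_r$ and the weight lattice $\Lambda_w$, and the character lattice $T^*$ is the dual of $T_*$. For our groups $T_*=\Lambda_r+\Z\tau$ for some $\tau\in\Lambda_w$.

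The group $Q(G)=\mathrm{Sym}^2(T^*)^W$ consists of the $W$-invariant quadratic forms on $V$ with integer values on $T_*$. As $W$ acts irreducibly, each is a multiple of $q(x)=\frac12(x,x)$, and an integer multiple because $q(\alpha)=1$. For $x\in\Lambda_r$ and $j\in\Z$ we have $q(x+j\tau)\equiv j^2q(\tau)$ modulo $\Z$. So
\begin{equation}\label{eq:ell}
Q(G)=\ell\Z q,\qquad\text{where $\ell$ is the denominator of $q(\tau)$.}
\end{equation}

Again by irreducibility, for each $\lambda\in T^*$ there is a number $N(\lambda)$, the \emph{Dynkin index} of the orbit $W\lambda$, such that
\begin{equation}\label{eq:N}
\sum_{\nu\in W\lambda}(\nu,y)(\nu,z)=N(\lambda)\,(y,z)\qquad\text{for all $y,z\in V$.}
\end{equation}
Taking traces gives
\begin{equation}\label{eq:trace}
N(\lambda)=\frac{|W\lambda|\,(\lambda,\lambda)}{\dim V}.
\end{equation}
If $W\lambda=\{\nu_1,\dots,\nu_u\}$, then $\sum\nu_i$ is fixed by $W$ and so is zero. Thus
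\[\sum_{i<j}\nu_i\nu_j=-\frac12\sum_i\nu_i^2=-N(\lambda)\,q\]
is an element of $Q(G)$. By definition \cite[\S3c]{Mer}, these elements generate $\Dec(G)$. Writing $n_G$ for the gcd of the integers $N(\lambda)$, we conclude from \eqref{eq:mer} that
\begin{equation}\label{eq:ind}
\ell\mid n_G\qquad\text{and}\qquad\Invi{G}\cong(\ell\Z/n_G\Z)\,q.
\end{equation}

For $z\in V$, let
\[W_z=\{w\in W : wz-z\in T_*\}\]
be the stabilizer of the image of $z$ in the torus $V/T_*$.

\begin{lem}\label{lem:key}
Suppose that $W_z$ fixes no nonzero vector of $V$. Then for every $y\in T_*$, the denominator of $(y,z)$ divides $n_G$.
\end{lem}

\begin{proof}
Let $S\subset T^*$ be an orbit of $W_z$, and pick $\nu_0\in S$. For $\nu=w\nu_0$ with $w\in W_z$, the number $(\nu-\nu_0,z)=(\nu_0,w^{-1}z-z)$ is an integer. The sum of the elements of $S$ is fixed by $W_z$, so it is zero. Hence
\[\sum_{\nu\in S}(\nu,y)(\nu,z)=\sum_{\nu\in S}(\nu,y)(\nu-\nu_0,z)\in\Z.\]
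Each $W\lambda$ is a disjoint union of such orbits, so \eqref{eq:N} gives $N(\lambda)(y,z)\in\Z$ for all $\lambda\in T^*$.
\end{proof}

\section{$\SL_n/\mu_m$}

In this section $G=\SL_n/\mu_m$ and $k=n/m$. Put $\varepsilon=2$ if $m$ is even and $k$ is odd, and $\varepsilon=1$ otherwise.

\begin{thm}\label{thm:SL}
We have $\Invd{G}\cong F^\times/F^{\times m}$ and
\[\Invi{G}\cong(\ell\Z/\varepsilon m\Z)\,q,\qquad
\ell=\begin{cases}
\varepsilon m/\gcd(m,k)&\text{if $k$ is odd,}\\
m/\gcd(m,k/2)&\text{if $k$ is even.}
\end{cases}\]
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:dec}. For the second, substitute into \eqref{eq:ind} the values of $\ell$ and $n_G$ found in \S\ref{ss:QSL} and \S\ref{ss:DecSL}.
\end{proof}

For prime powers this is the theorem as stated in \cite{BR}.

\begin{cor}
Let $p$ be a prime, $s=\ord_p n$ and $1\leq r\leq s$. Then $\Invd{\SL_n/\mu_{p^r}}\cong F^\times/F^{\times p^r}$. If $p$ is odd, then
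\[\Invi{\SL_n/\mu_{p^r}}\cong\begin{cases}
(\Z/p^r\Z)q&\text{if $s\geq2r$,}\\
(p^{2r-s}\Z/p^r\Z)q&\text{if $r<s<2r$,}\\
0&\text{if $s=r$,}
\end{cases}\]
while
\[\Invi{\SL_n/\mu_{2^r}}\cong\begin{cases}
(\Z/2^r\Z)q&\text{if $s\geq2r+1$,}\\
(2^{2r+1-s}\Z/2^r\Z)q&\text{if $r+1<s<2r+1$,}\\
0&\text{if $s=r$ or $s=r+1$.}
\end{cases}\]
\end{cor}

\begin{proof}
For odd $p$ we have $\varepsilon=1$ and $\ell=p^{\max(0,2r-s)}$. For $p=2$ and $s>r$ we have $\varepsilon=1$ and $\ell=2^{\max(0,2r+1-s)}$. For $p=2$ and $s=r$ we have $\ell=\varepsilon m=2^{r+1}$.
\end{proof}

\subsection{$Q(G)$ for $\SL_n/\mu_m$}\label{ss:QSL}

Here $V\subset\R^n$ is the hyperplane of vectors with coordinate sum zero, and $W$ permutes the coordinates. The orthogonal projections $\bar e_i\in V$ of the standard basis vectors satisfy $(\bar e_i,\bar e_j)=\delta_{ij}-1/n$. The group $\Lambda_w/\Lambda_r$ is cyclic of order $n$, generated by $\bar e_1$, so we may take $\tau=k\bar e_1$. Then
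\[q(\tau)=\frac{k(n-1)}{2m}.\]
Since $n-1$ is prime to $m$, and is even exactly when $k$ and $m$ are both odd, the denominator of this fraction is the number $\ell$ of Theorem \ref{thm:SL}.

\subsection{$\Dec(G)$ for $\SL_n/\mu_m$}\label{ss:DecSL}

We show that $n_G=\varepsilon m$.

Apply Lemma \ref{lem:key} with $z=\bar e_1$ and $y=\tau$. Here $W_z=W$ and $(y,z)=(n-1)/m$, so $m\mid n_G$. If $\varepsilon=2$, then $\ord_2\ell=\ord_2(2m)$, and $\ell\mid n_G$. In all cases, therefore, $\varepsilon m\mid n_G$.

For the upper bound we use two kinds of characters. A root $\alpha$ has $N(\alpha)=2n$, by \eqref{eq:trace}. For a divisor $d<n$ of $m$, the weight $\lambda_d=\frac md(\bar e_1+\cdots+\bar e_d)$ lies in $T^*$, because $(\lambda_d,\tau)=n/d-1$. Its orbit has $\binom nd$ elements and $(\lambda_d,\lambda_d)=(m/d)^2d(n-d)/n$, so
\[N(\lambda_d)=\Bigl(\frac md\Bigr)^2\cdot\frac{n-d}{n-1}\cdot\prod_{0<i<d}\frac{n-i}{i}.\]
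Now let $p$ be any prime.
\begin{itemize}
\item If $p\nmid m$, then $N(\lambda_1)=m^2$ is prime to $p$.
\item If $p\mid m$ and $p\nmid k$, then $\ord_pN(\alpha)=\ord_p(2mk)=\ord_p(\varepsilon m)$.
\item If $p\mid m$ and $p\mid k$, let $d$ be the largest power of $p$ dividing $m$. Then $pd\mid n$, so $\ord_p(n-i)=\ord_p i$ for $0<i\leq d$. As $m/d$ and $n-1$ are prime to $p$, we get $\ord_pN(\lambda_d)=\ord_p d=\ord_p m$.
\end{itemize}
Hence $n_G\mid\varepsilon m$, as required.

\section{$\Hsp$}

In this section $G=\Hsp_{4n}$ with $n\geq2$.

\begin{thm}\label{thm:HSpin}
We have $\Invd{G}\cong F^\times/F^{\times2}$ and
\[\Invi{G}\cong\begin{cases}
0&\text{if $n$ is odd or $n=2$,}\\
(2\Z/4\Z)q&\text{if $n\equiv2\pmod4$ and $n\neq2$,}\\
(\Z/4\Z)q&\text{if $n\equiv0\pmod4$.}
\end{cases}\]
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:dec} and \eqref{eq:ind} with \eqref{eq:QH} and \eqref{eq:nH} below.
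\end{proof}

\subsection{$Q(G)$ for $\Hsp_{4n}$}

Here $V=\R^{2n}$, and $W$ acts by permuting the coordinates and changing an even number of signs. We have $\tau=(\frac12,\dots,\frac12)$ and $q(\tau)=n/4$, so by \eqref{eq:ell}
\begin{equation}\label{eq:QH}
\ell=4/\gcd(4,n).
\end{equation}

\subsection{$\Dec(G)$ for $\Hsp_{4n}$}\label{ss:DecH}

We show that
\begin{equation}\label{eq:nH}
n_G=2\ \text{ if $n=2$},\qquad n_G=4\ \text{ if $n\geq3$}.
\end{equation}
If $n=2$, then $(\tau,\tau)=1$, so $\tau\in T^*$. Its orbit has $8$ elements, and $N(\tau)=2$ by \eqref{eq:trace}. Since $\ell=2$ divides $n_G$, this settles the first case.

Let $n\geq3$. The vectors $2e_1$ and $e_1+e_2$ lie in $\Lambda_r\subset T^*$ and have orbits of sizes $4n$ and $4n(2n-1)$. Their indices are $8$ and $4(2n-1)$, so $n_G\mid4$. For the lower bound, take
\[z=\bigl(\tfrac12,\tfrac12,\underbrace{\tfrac14,\dots,\tfrac14}_{2n-4},0,0\bigr),\qquad y=e_2-e_3.\]
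The group $W_z$ contains the sign change of the first two coordinates, the sign change of the last two, and all permutations of the middle $2n-4$. A vector fixed by these has the form $(0,0,c,\dots,c,0,0)$. But $W_z$ also contains
\[(x_1,\dots,x_{2n})\mapsto(-x_{2n},\dots,-x_1),\]
which sends $z$ to $z-\tau$, and this element negates every such vector. So Lemma \ref{lem:key} applies, and $(y,z)=\frac14$ gives $4\mid n_G$. This proves \eqref{eq:nH}.

\begin{rmk}\label{rmk:alcove}
We explain where $z$ comes from; nothing above depends on this. Lemma \ref{lem:key} holds, with the same proof, for any split almost simple group with one root length. Let $\alpha_0,\alpha_1,\dots$ be the nodes of the extended Dynkin diagram, with $\alpha_0$ the lowest root, and let $g_0=1,g_1,\dots$ be their marks. The stabilizer $\Omega$ of the fundamental alcove in $T_*\rtimes W$ permutes the vertices of the alcove, which are indexed by the nodes \cite[Ch.~VI, \S2]{Bou}.

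Let $O$ be an orbit of $\Omega$ and $z$ the barycenter of its vertices. Then $z$ is the only point fixed both by $\Omega$ and by the reflections in the walls opposite the vertices outside $O$. The linear parts of these maps therefore lie in $W_z$ and have no common nonzero fixed vector. For $i\in O$ we have $(\alpha_i,z)\equiv1/(|O|g_i)$ modulo $\Z$, so the lemma shows that
\[|O|\,g_i\ \text{ divides }\ n_G.\]
The point used in \S\ref{ss:DecH} comes from $O=\{2,2n-2\}$; when $n=2$ these two nodes coincide, which accounts for the exception in Theorem \ref{thm:HSpin}. For $E_8$ the same statement recovers the known divisibility $60\mid n_G$. The numbers $|O|g_i$ are the quotient coroot integers of \cite{BFM}, where they govern the Chern--Simons invariants of flat bundles over the three-torus.
\end{rmk}

\end{document}
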